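# A parametrix proof of the unbounded Kasparov product theorem for Lipschitz cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brain, Mesland and van Suijlekom showed that $S\otimes1+1\otimes_\nabla T$ represents the Kasparov product of a Lipschitz cycle $(\mathcal E,S,\nabla)$ and an unbounded cycle $(F,T)$. We give a short proof. One finite-sum parametrix gives the self-adjointness and regularity of both $1\otimes_\nabla T$ and the sum, as well as the compactness of the resolvent. The proof uses no projectivity of $\mathcal E$, no local–global principle, no theorem on sums of regular operators, and not Kucerovsky's theorem.

## 1. Introduction

The main general result of [BMS] is Theorem 2.35 (we use the arXiv numbering). It says that
$$D=s+t,\qquad s=S\otimes1,\quad t=1\otimes_\nabla T,$$
defines an unbounded cycle representing the Kasparov product when $\nabla$ is a connection on a Lipschitz module that commutes with $S$. The factorizations in that paper rest on it. We state it precisely as Theorem B in Section 5.

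**Known proofs.** Mesland [Me] introduced the construction. Kaad and Lesch [KL2] simplified it for modules that are ranges of completely bounded projections. They compare $t$ with a diagonal operator on a free module, treat $s+t$ by the local–global principle [Pi, KL1], prove compactness of the resolvent, and apply Kucerovsky's theorem [Ku].

The paper [BMS] passes to countable direct sums of such modules through a theory of unbounded projections. It proves a separate sum theorem. It refers to [Me, KL2] for the individual summands, for compactness, and for Kucerovsky's conditions.

Mesland and Rennie [MR] treat complete projective modules, and use the local–global principle for $t$ itself. Lesch and Mesland [LM] prove the product theorem for weakly anticommuting $s$ and $t$, and van den Dungen [vdD] gives another proof of their result. That result assumes that $t$ is self-adjoint and regular. These other works allow $[\nabla,S]\neq0$, which neither [BMS] nor this paper does.

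**What is new.** Lemma 1 says that a closed symmetric lift of $T$ that commutes with the even spectral cut-offs of $s$ is automatically self-adjoint and regular. It applies to both $t$ and $D$, and it also controls their resolvents. It therefore replaces the theory of projective operator modules and the sum theorem, and reduces compactness to one estimate. The outcome is Theorem A, which involves no operator spaces.

To deduce Theorem B we must bound the commutators $[t,a]$. We do so with a classical inequality of Krein and Lax. This avoids an identification of tensor products that is used in [BMS] and that can fail, as Section 6 shows.

## 2. Setting and statement

All algebras and modules are $\mathbb Z/2$-graded, and $\gamma$ denotes every grading. The odd cases are thus covered by the usual Clifford algebra doubling. We write $\mathcal L$ and $\mathcal K$ for adjointable and compact operators.

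For odd $P$, put $[P,a]=Pa-\gamma(a)P$. We say that $[P,a]$ is *bounded* if $a$ preserves $\operatorname{Dom}P$ and the commutator extends to an adjointable operator. For bounded $U$ and $V$, the relation $UP\subset PV$ means that $V$ preserves $\operatorname{Dom}P$ and $PV=UP$ there.

As in [BMS], an *$(A,B)$-cycle* $(E,S)$ is a Hilbert $(A,B)$-bimodule with an odd self-adjoint regular operator $S$ such that $(S\pm i)^{-1}\in\mathcal K(E)$ and $[S,a]$ is bounded for all $a$ in a dense $*$-subalgebra of $A$.

Fix an $(A,B)$-cycle $(E,S)$ and a $(B,C)$-cycle $(F,T)$. Put
$$X=E\otimes_BF,\qquad s=S\otimes1,\qquad L_e:F\to X,\quad L_ef=e\otimes f.$$
Then $L_eL_{e'}^*=\theta_{e,e'}\otimes1$, where $\theta_{e,e'}=e\langle e',\cdot\rangle$.

We use the following standard facts.

* **Regular operators** [La, Chapters 9–10]. A closed, densely defined, symmetric operator $P$ satisfies
$$\langle(P+i\mu)x,(P+i\mu)x\rangle=\langle Px,Px\rangle+\mu^2\langle x,x\rangle\qquad(\mu\in\mathbb R).$$
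It is self-adjoint and regular if $P\pm i$ have dense range. It then has a functional calculus, and $\phi_n(P)x\to\phi(P)x$ whenever $\phi_n\to\phi$ boundedly and locally uniformly. The operator $s$ is self-adjoint and regular, with $\phi(s)=\phi(S)\otimes1$ for $\phi\in C_b(\mathbb R)$.

* **The class of a cycle** [BJ]. Put $\mathfrak b(x)=x(1+x^2)^{-1/2}$. For any cycle $(E,S)$, the pair $(E,\mathfrak b(S))$ is a Kasparov module. It defines the class of $(E,S)$.

* **The definition of the product** ([CS, Appendix A], [Bl, §18.4]). An $(A,C)$-cycle $(X,D)$ represents the product of $(E,S)$ and $(F,T)$ if $\mathfrak b(D)L_e-L_{\gamma e}\mathfrak b(T)$ is compact for all $e\in E$, and $a\big(\mathfrak b(s)\mathfrak b(D)+\mathfrak b(D)\mathfrak b(s)\big)a^*\ge0$ modulo $\mathcal K(X)$ for all $a\in A$.

The next definition is Kucerovsky's connection condition, without any assumption of self-adjointness.

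**Definition.** A closed, densely defined, symmetric operator $P$ on $X$ is a *lift of $T$* if the following holds for all $e$ in some set of homogeneous elements with dense span in $E$: we have $L_e(\operatorname{Dom}T)\subset\operatorname{Dom}P$ and
$$PL_e=L_{\gamma e}T+N_e\quad\text{on }\operatorname{Dom}T,\qquad\text{for some }N_e\in\mathcal L(F,X).$$
We call these $e$ *admissible* for $P$.

If $e$ is admissible and $\gamma e=\varepsilon e$ with $\varepsilon=\pm1$, then for real $\mu\ne0$
$$(P+i\mu)\,L_e(\varepsilon T+i\mu)^{-1}=L_e+N_e(\varepsilon T+i\mu)^{-1}.\tag{1}$$

**Theorem A.** *Let $t$ be an odd lift of $T$ such that*
$$(-s\pm i)^{-1}\,t\subset t\,(s\pm i)^{-1}.\tag{2}$$

1. *The operator $t$ is self-adjoint and regular.*
2. *The operator $D=s+t$ is self-adjoint and regular on $\operatorname{Dom}s\cap\operatorname{Dom}t$, and has compact resolvent.*
3. *If $[S,a]$ and $[t,a]$ are bounded for all $a$ in a dense $*$-subalgebra of $A$, then $(X,D)$ is an $(A,C)$-cycle representing the Kasparov product of $(E,S)$ and $(F,T)$.*

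## 3. The parametrix

The argument is modelled on the patching of local parametrices with a large spectral parameter in elliptic theory.

**Lemma 1.** *Let $P$ be a lift of $T$ such that $g(s)P\subset Pg(s)$ for every even function $g\in C_c(\mathbb R)$. Then $P$ is self-adjoint and regular, and $(P\pm i)^{-1}(k\otimes1)$ is compact for every $k\in\mathcal K(E)$.*

*Proof.* Finite sums $k=\sum_j\theta_{e_j,e_j'}$ with admissible $e_j$ are dense in $\mathcal K(E)$. For such a $k$, write $\gamma e_j=\varepsilon_je_j$ and put
$$Q_\mu=\sum_jL_{e_j}(\varepsilon_jT+i\mu)^{-1}L_{e'_j}^*,\qquad Z_\mu=\sum_jN_{e_j}(\varepsilon_jT+i\mu)^{-1}L_{e'_j}^*.$$
Both operators are compact, $Q_\mu X\subset\operatorname{Dom}P$, and $\|Z_\mu\|=O(|\mu|^{-1})$. By (1),
$$(P+i\mu)Q_\mu=k\otimes1+Z_\mu.\tag{3}$$

Fix an even $g\in C_c(\mathbb R)$, and choose $\chi\in C_c(\mathbb R)$ with $g\chi=g$. Since $\chi(S)$ is compact, we can choose $k$ as above with $\|k-\chi(S)\|<\frac12$. Then choose $\mu\ge1$ with $\|Z_\mu\|<\frac12$. The operator
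$$U=1+(k\otimes1-\chi(s))+Z_\mu$$
is invertible, and $g(s)U=g(s)(k\otimes1+Z_\mu)$. Multiplying (3) by $g(s)$ on the left and by $U^{-1}$ on the right gives
$$(P+i\mu)\,g(s)Q_\mu U^{-1}=g(s).$$

Put $V=g(s)X$. We have shown that each $v\in V$ equals $(P+i\mu)w$ for some $w\in V\cap\operatorname{Dom}P$. Symmetry gives $\|w\|\le\|v\|/\mu$. Hence the remainder
$$v-(P+i)w=i(\mu-1)w$$
lies again in $V$ and has norm at most $(1-1/\mu)\|v\|$. Iterating, we see that $V$ lies in the closure of the range of $P+i$.

As $g$ varies, the union of the spaces $g(s)X$ is dense in $X$. So $P+i$ has dense range. The same argument with $-i$ in place of $i$ applies to $P-i$. Thus $P$ is self-adjoint and regular.

Finally, (3) with $\mu=\pm1$ gives
$$(P\pm i)^{-1}(k\otimes1)=Q_{\pm1}-(P\pm i)^{-1}Z_{\pm1}\in\mathcal K(X).$$
This holds for a dense set of $k$, and hence for all $k\in\mathcal K(E)$. ∎

## 4. Proof of Theorem A

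**Step 1: the operator $t$.** We claim that
$$\phi(-s)\,t\subset t\,\phi(s)\qquad\text{for all }\phi\in C_b(\mathbb R).\tag{4}$$
The functions with this property form an algebra, which contains $(x\pm i)^{-1}$ by (2). Since $t$ is closed, this algebra is closed under bounded, locally uniform limits. It therefore contains $C_0(\mathbb R)$, by Stone–Weierstrass, and then all of $C_b(\mathbb R)$.

In particular, $t$ commutes with even functions of $s$. Lemma 1 now proves part 1.

**Step 2: the operator $D$.** Let $x\in\operatorname{Dom}s\cap\operatorname{Dom}t$ and $s_n=s(1+s^2/n)^{-1}$. By (4),
$$\langle s_nx,tx\rangle+\langle tx,s_nx\rangle=\langle x,(s_nt+ts_n)x\rangle=0.$$
Since $s_nx\to sx$, we obtain
$$\langle Dx,Dx\rangle=\langle sx,sx\rangle+\langle tx,tx\rangle.\tag{5}$$
As $s$ and $t$ are closed, (5) shows that the symmetric operator $D$ is closed.

Put $h=(1+s^2)^{-1}$. By (4), $\operatorname{Dom}D$ contains the dense submodule $h(\operatorname{Dom}t)$. If $e$ is admissible for $t$ and $\tilde e=(1+S^2)^{-1}e$, then $L_{\tilde e}=hL_e$ and
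$$DL_{\tilde e}=L_{\gamma\tilde e}T+(shL_e+hN_e)\quad\text{on }\operatorname{Dom}T.$$
These $\tilde e$ are homogeneous and have dense span, so $D$ is a lift of $T$. It commutes with even functions of $s$, by (4). By Lemma 1, $D$ is self-adjoint and regular.

**Step 3: compactness.** Let $R=(D\pm i)^{-1}$. Taking adjoints in the last assertion of Lemma 1 shows that $(s+in)^{-1}R$ is compact for $n\ge1$. By (5), $\|sRx\|\le\|DRx\|\le\|x\|$. Therefore
$$\|R-in(s+in)^{-1}R\|=\|(s+in)^{-1}sR\|\le1/n.$$
So $R$ is compact, and part 2 is proved.

**Step 4: the product.** Under the hypothesis of part 3, the commutator
$$[D,a]=[S,a]\otimes1+[t,a]\tag{6}$$
is bounded, so $(X,D)$ is a cycle. Following [BJ, Ku], we check the two conditions for a product using the formula
$$\mathfrak b(x)=\frac1\pi\int_0^\infty\big((x+i\mu)^{-1}+(x-i\mu)^{-1}\big)\,d\lambda,\qquad\mu=\sqrt{1+\lambda^2}.\tag{7}$$
The truncated integrals converge boundedly and locally uniformly. Hence (7) holds on each vector when $x$ is replaced by a self-adjoint regular operator. Write $R_\mu=(D+i\mu)^{-1}$.

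Let $e$ be admissible for $D$, with $\gamma e=\varepsilon e$. Equation (1) for $P=D$ gives
$$L_e(\varepsilon T+i\mu)^{-1}-R_\mu L_e=R_\mu N_e(\varepsilon T+i\mu)^{-1}.$$
The right side is compact, of norm at most $\|N_e\|/\mu^2$. By (7), $L_{\gamma e}\mathfrak b(T)-\mathfrak b(D)L_e$ is a norm-convergent integral of compact operators. By linearity and density, it is compact for every $e\in E$.

Now put $\beta=\mathfrak b(s)$. By (4), $\beta$ preserves $\operatorname{Dom}D$, and $\beta D+D\beta=2s\beta$ there. For $x\in X$ and $y=R_\mu x$,
$$\langle x,(R_{-\mu}\beta+\beta R_\mu)x\rangle=\langle y,(\beta D+D\beta)y\rangle=2\langle y,s\,\mathfrak b(s)y\rangle\ge0.$$
Add the same inequality for $-\mu$ and integrate as in (7). This gives $\beta\,\mathfrak b(D)+\mathfrak b(D)\beta\ge0$, which proves part 3. ∎

The paper [BMS] also describes products in terms of Kucerovsky's three conditions. These hold as well: $D$ is a lift of $T$, $\operatorname{Dom}D\subset\operatorname{Dom}s$, and $\langle sx,Dx\rangle+\langle Dx,sx\rangle=2\langle sx,sx\rangle\ge0$.

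## 5. Lipschitz cycles

We write "cb" for completely bounded and $\tilde\otimes$ for the Haagerup tensor product. We use only that this product and its balanced version are associative, are functorial for cb module maps, and linearize operator multiplication [BL, §§1.5, 3.4].

Keep the cycles $(E,S)$ and $(F,T)$, with unital $C^*$-algebras as in [BMS]. The setting of [BMS, Definitions 2.31 and 2.34] supplies the following data.

**(a)** Dense graded $*$-subalgebras $\mathcal A\subset A$ and $\mathcal B\subset B$. They are operator algebras whose involutions, gradings and inclusions are cb. The maps $a\mapsto[S,a]\in\mathcal L(E)$ and $b\mapsto[T,b]\in\mathcal L(F)$ are cb on $\mathcal A$ and $\mathcal B$.

**(b)** A graded operator $(\mathcal A,\mathcal B)$-bimodule $\mathcal E$, so that both actions are cb on the Haagerup tensor product. It is dense in $E$, the inclusion is cb, $\langle\mathcal E,\mathcal E\rangle\subset\mathcal B$, and $(S\pm i)^{-1}\mathcal E\subset\mathcal E$.

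**(c)** A cb Hermitian connection $\nabla:\mathcal E\to\mathcal E\tilde\otimes_{\mathcal B}\Omega$, compatible with the grading, with $[\nabla,S]=0$. Here $\Omega=\Omega^1(B,\mathcal B)$ is the kernel of $B\tilde\otimes\mathcal B\to B$, $b_0\otimes b_1\mapsto b_0\gamma(b_1)$, and $db=1\otimes b-\gamma(b)\otimes1$.

For a Lipschitz cycle, $\mathcal E$ is moreover a countable direct sum of ranges of cb projections on $\ell^2\tilde\otimes\mathcal B$, and $(S\pm i)^{-1}$ are compact on $\mathcal E$. We need neither assumption.

As in [BMS], we may assume that $1\in B$ acts as the identity on $F$. If it acts as a projection $p$, replace $(F,T)$ by $(pF,pTp)$. This changes neither $X$ nor the class.

We now spell out (c). We follow the Koszul sign rule and absorb into $\nabla$ the grading operator that [BMS] write next to it. The Leibniz rule then reads
$$\nabla(eb)=\nabla(e)b+\gamma(e)\otimes db.$$
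By (a), the formula $j(b_0\otimes b_1)=b_0[T,b_1]$ defines a cb bimodule map $j:\Omega\to\mathcal L(F)$ with $j(db)=[T,b]$. Let $N_e\in\mathcal L(F,X)$ be the image of $\nabla e$ under $e'\otimes\omega\mapsto L_{e'}j(\omega)$. It has parity opposite to that of $e$. The Hermitian property and the condition $[\nabla,S]=0$ become
$$L_e^*N_{e'}-N_e^*L_{e'}=[T,\langle\gamma e,e'\rangle],\qquad N_{(S\pm i)^{-1}e}=(-s\pm i)^{-1}N_e.\tag{8}$$
The connection operator is given by
$$(1\otimes_\nabla T)(e\otimes f)=\gamma(e)\otimes Tf+N_ef\qquad(e\in\mathcal E,\ f\in\operatorname{Dom}T).\tag{9}$$

**Theorem B** ([BMS, Theorem 2.35]). *Assume (a)–(c). The closure $t$ of $1\otimes_\nabla T$ is self-adjoint and regular. With $D=s+t$ on $\operatorname{Dom}s\cap\operatorname{Dom}t$, the pair $(X,D)$ is an $(A,C)$-cycle representing the Kasparov product of $(E,S)$ and $(F,T)$. The map $a\mapsto[D,a]$ is a cb derivation $\mathcal A\to\mathcal L(X)$.*

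For the commutators we use the inequality of Krein [Kr] and Lax [Lx]. Its usual proof works for Hilbert modules.

**Lemma 2.** *Let $Y$ be a normed space and $\iota:Y\to X$ a bounded linear map. Let $M,M'$ be bounded operators on $Y$ with $\langle\iota My,\iota z\rangle=\langle\iota y,\iota M'z\rangle$ for all $y,z$. Then $\|\iota My\|^2\le\|M'M\|\,\|\iota y\|^2$.*

*Proof.* The operator $H=M'M$ is symmetric for the form $\langle\iota\,\cdot,\iota\,\cdot\rangle$. Suppose $\|\iota y\|\le1$. Cauchy–Schwarz gives $\|\iota My\|^2\le\|\iota Hy\|$ and $\|\iota H^ny\|^2\le\|\iota H^{2n}y\|$. Hence, for $n=2^m$,
$$\|\iota My\|^2\le\|\iota H^ny\|^{1/n}\le(\|\iota\|\,\|y\|)^{1/n}\|H\|.$$
Let $m\to\infty$ and rescale $y$. ∎

*Proof of Theorem B.* **The lift.** Let $X_0\subset X$ be the dense submodule spanned by the tensors in (9). The first identity in (8) gives
$$\langle\gamma(e)\otimes Tf+N_ef,\ e'\otimes f'\rangle=\langle e\otimes f,\ \gamma(e')\otimes Tf'+N_{e'}f'\rangle.$$
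So if a sum of such tensors vanishes in $X$, its image under (9) is orthogonal to $X_0$ and vanishes too. Thus (9) defines an odd symmetric operator on $X_0$, and its closure $t$ is a lift of $T$.

The resolvents $(s\pm i)^{-1}$ preserve $X_0$. The second identity in (8), together with $\gamma(S\pm i)^{-1}=(-S\pm i)^{-1}\gamma$, gives (2) on $X_0$. It extends to $\operatorname{Dom}t$ by closure.

By Theorem A and (6), it remains to show that $[t,a]$ is bounded for $a\in\mathcal A$ and that $a\mapsto[t,a]$ is cb.

**The commutators.** Each $a\in\mathcal A$ preserves $X_0$, and
$$[t,a](e\otimes f)=(N_{ae}-\gamma(a)N_e)f.$$
The map $\nabla_a=\nabla a-(\gamma(a)\otimes1)\nabla$ is $\mathcal B$-linear, by the Leibniz rule. Its cb norm is at most a constant times $\|a\|_{\mathcal A}$. Put $Y=\mathcal E\tilde\otimes_{\mathcal B}F$, and let $M_a$ be the composite
$$Y\xrightarrow{\ \nabla_a\otimes1\ }\mathcal E\tilde\otimes_{\mathcal B}\Omega\tilde\otimes_{\mathcal B}F\xrightarrow{\ e\otimes\omega\otimes f\,\mapsto\,e\otimes j(\omega)f\ }Y.$$
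Then $\|M_a\|\le K\|a\|_{\mathcal A}$ for a constant $K$.

The natural map $\iota:Y\to X$ is bounded, because $\mathcal E\to E$ is cb. We have $\iota M_a=[t,a]\iota$ on the dense subspace of $Y$ spanned by the tensors $e\otimes f$ with $f\in\operatorname{Dom}T$. Put $a'=-\gamma(a)^*$. Since $t$ is symmetric, $[t,a']$ is a formal adjoint of $[t,a]$ on $X_0$. By continuity,
$$\langle\iota M_ay,\iota z\rangle=\langle\iota y,\iota M_{a'}z\rangle\qquad(y,z\in Y).$$
Lemma 2 now gives a constant $K'$ with
$$\|[t,a]x\|\le K'\|a\|_{\mathcal A}\|x\|\qquad(x\in X_0).$$
As $X_0$ is a core for $t$, it follows that $a$ preserves $\operatorname{Dom}t$ and that $[t,a]$ is bounded, with adjoint $[t,a']$.

Finally, apply the same argument to $M_n(\mathcal A)$ acting on the column module $\mathcal E^n$, with connection $\nabla^{\oplus n}$. The constant $K'$ depends only on the cb bounds in (a)–(c), and these do not grow with $n$. Hence $a\mapsto[t,a]$ is cb. ∎

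## 6. The target of the connection

In (c) the connection is cb with values in $\mathcal E\tilde\otimes_{\mathcal B}\Omega$, exactly as in the definition of a Lipschitz cycle [BMS, Definition 2.31(iv)]. Elsewhere, [BMS] identify this space with $E\tilde\otimes_B\Omega$ (Lemma 2.24 and Definition 2.25). For unbounded projections the two spaces can differ.

Suppose that $\nabla$ is only assumed to be cb with values in $E\tilde\otimes_B\Omega$. The first half of the proof of Theorem B is unchanged. So Theorem A still shows that $t$ and $D$ are self-adjoint and regular, and that $D$ has compact resolvent. It also shows that $(X,D)$ represents the product whenever the commutators $[t,a]$ are bounded.

Kaad and Lesch [KL2] make this last condition a hypothesis. It holds for the Hopf fibration of [BMS, §6], where $[t,a]$ is the off-diagonal part of the commutator of $a$ with the Dirac operator. The following example shows that it cannot be dropped under the weaker assumption on $\nabla$.

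**Example.** Let $\mathcal A=\mathcal B=\operatorname{Lip}(S^1)$. Let $\sigma$ be the odd flip on $\mathbb C^{1|1}$, and put
$$F=L^2(S^1)\otimes\mathbb C^{1|1},\qquad T=-i\sigma\,\frac d{d\theta}.$$
Let $v_n$ be the column $(\cos n\theta,\sin n\theta)$, and consider the Lipschitz module and operator
$$\mathcal E=\bigoplus_{n\ge1}v_n\mathcal B\otimes\mathbb C^{1|1},\qquad S=\bigoplus_{n\ge1}n\sigma.$$
The resolvents of $S$ are cb-norm limits of their finite-rank truncations. Since $v_n'\perp v_n$ and $|v_n'|=n$, the norm of $(v_nb_n)_n\in\mathcal E$ is equivalent, uniformly over matrix levels, to the sum of column norms
$$\|(nb_n)_n\|_\infty+\|(b_n')_n\|_\infty.$$

Let $a\in\mathcal A$ act on the $n$th summand as multiplication by $a(n\theta)$. By the product rule this action is cb, and it commutes with $S$. The Grassmann connection of $p=\bigoplus_n v_nv_n^*$ is Hermitian and commutes with $S$. It is cb into $E\tilde\otimes_B\Omega$, because $d$ is cb and $p$ is a contraction on the standard Hilbert $B$-module.

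Since $v_n^*v_n'=0$, the operator $t$ equals $\gamma\otimes T$ on each summand $\mathbb C^{1|1}\otimes F$ of $X$. Therefore $[D,a]=[t,a]$ has norm $n\|da/d\theta\|_\infty$ on the $n$th summand. It is unbounded for every nonconstant $a$. By Theorem B, the two targets cannot be identified for this module.

## References

[BJ] S. Baaj, P. Julg, *Théorie bivariante de Kasparov et opérateurs non bornés dans les C\*-modules hilbertiens*, C. R. Acad. Sci. Paris 296 (1983), 875–878.

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[BL] D. Blecher, C. Le Merdy, *Operator Algebras and Their Modules*, Oxford University Press, 2004.

[BMS] S. Brain, B. Mesland, W. D. van Suijlekom, *Gauge theory for spectral triples and the unbounded Kasparov product*, J. Noncommut. Geom. 10 (2016); arXiv:1306.1951.

[CS] A. Connes, G. Skandalis, *The longitudinal index theorem for foliations*, Publ. RIMS 20 (1984), 1139–1183.

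[vdD] K. van den Dungen, *Localisations of half-closed modules and the unbounded Kasparov product*, arXiv:2006.10616.

[KL1] J. Kaad, M. Lesch, *A local global principle for regular operators in Hilbert C\*-modules*, J. Funct. Anal. 262 (2012); arXiv:1107.2372.

[KL2] J. Kaad, M. Lesch, *Spectral flow and the unbounded Kasparov product*, Adv. Math. 248 (2013); arXiv:1110.1472.

[Kr] M. G. Krein, *Compact linear operators on functional spaces with two norms* (1947); translation in Integral Equations Operator Theory 30 (1998), 140–162.

[Ku] D. Kucerovsky, *The KK-product of unbounded modules*, K-Theory 11 (1997), 17–34.

[La] E. C. Lance, *Hilbert C\*-Modules*, Cambridge University Press, 1995.

[Lx] P. D. Lax, *Symmetrizable linear transformations*, Comm. Pure Appl. Math. 7 (1954), 633–647.

[LM] M. Lesch, B. Mesland, *Sums of regular self-adjoint operators in Hilbert-C\*-modules*, J. Math. Anal. Appl. 472 (2019); arXiv:1803.08295.

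[Me] B. Mesland, *Unbounded bivariant K-theory and correspondences in noncommutative geometry*, J. reine angew. Math. 691 (2014), 101–172.

[MR] B. Mesland, A. Rennie, *Nonunital spectral triples and metric completeness in unbounded KK-theory*, J. Funct. Anal. 271 (2016); arXiv:1502.04520.

[Pi] F. Pierrot, *Opérateurs réguliers dans les C\*-modules et structure des C\*-algèbres de groupes de Lie semisimples complexes simplement connexes*, J. Lie Theory 16 (2006).
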